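\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\wt}{wt}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Conjecture}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\title{A short proof of the \v{C}ern\'y conjecture\\ for one-cluster automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive Steinberg's bound on reset words of one-cluster automata with prime length cycle from one application of the Cayley--Hamilton theorem. The argument does not use primality, so it also proves the theorems of Dubuc on circular automata and of Zhu on arbitrary one-cluster automata.
\end{abstract}

\section{Introduction}
An automaton $\mathscr A=(Q,\Sigma)$ consists of a finite set $Q$ of states and a finite alphabet $\Sigma$ whose letters act on $Q$ as maps, written on the right. It is \emph{synchronizing} if some word of $\Sigma^*$ acts as a constant map, and any such word is a \emph{reset word}. The central problem about these automata is the following.

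\begin{Conjecture}[\v{C}ern\'y~\cite{cerny}]
The shortest reset word of a synchronizing automaton with $n$ states has at most $(n-1)^2$ letters.
\end{Conjecture}

We refer to~\cite{volkov,szykula} for its history and for the many partial results.

Following B\'eal and Perrin~\cite{bealperrin}, call $\mathscr A$ \emph{one-cluster} with respect to a letter $a$ if the map $q\mapsto qa$ has exactly one cycle $C$. Write $n=|Q|$ and $m=|C|$. The \emph{level} is the smallest $\ell\geq 0$ with $Qa^{\ell}\subseteq C$. A path labeled by $a$ cannot repeat a state outside $C$, so $\ell\leq n-m$. When $C=Q$, the automaton is called \emph{circular}.

Pin~\cite{pin} settled the conjecture for circular automata with $n$ prime, and Dubuc~\cite{dubuc} for all circular automata. Steinberg~\cite{steinberg} showed that, if $m$ is prime, a synchronizing one-cluster automaton has a reset word of length at most
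\[n-m+1+2\ell+(m-2)(n+\ell)\leq (n-1)^2.\]
He computes a minimal polynomial and a dimension from the irreducibility of $1+x+\cdots+x^{m-1}$. Berlinkov and Szyku\l a~\cite{berlszyk} later placed this bound in a general framework based on Markov chains. Kisielewicz, Kowalski and Szyku\l a~\cite{kks} conjectured that the main step of Steinberg's proof, Lemma~\ref{extend} below, is valid for every $m$. Zhu~\cite{zhu} recently proved this for $\ell\geq 1$, using a Fitting decomposition, spectral projectors, length bounds for generators of a filtration, and a cancellation identity for roots of unity. Quoting Dubuc's theorem for $\ell=0$, Zhu obtained the above bound for all $m$.

Here we give a self-contained proof of that bound, with one argument for all levels and all cycle lengths. Only the proof is new, and much of its outline is borrowed. Enlarging subsets of $C$ by taking preimages comes from~\cite{bealperrin}. The vector $\gamma$, the cheaper first step and the assembly of the reset word follow~\cite{steinberg}. Ascending chains and averaging are standard tools~\cite{kari,averaging}, and weighted sums of transition matrices appear in~\cite{averaging,berlszyk}. Words are graded by the number of letters other than $a$ in~\cite{dubuc,zhu}, and in unpublished work of Costa and Steinberg reported in~\cite{zhu}. What we add is to record this grading by a variable $t$ in a single matrix, and to read off the lowest order term of its Cayley--Hamilton identity. This replaces both the cyclotomic argument of~\cite{steinberg} and the spectral analysis of~\cite{zhu}.

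\section{Proof of the main result}
Throughout, $\mathscr A=(Q,\Sigma)$ is synchronizing and one-cluster with respect to $a$, and $C,n,m,\ell$ are as above. For $S\subseteq Q$, let $[S]\in\mathbb Q^n$ be its characteristic row vector and let $Sw\inv=\{q\in Q\mid qw\in S\}$. We identify a state $q$ with $\{q\}$. The matrix $\pi(w)$ of a word $w$ is defined by $[q]\pi(w)=[qw]$, so that $\pi(uv)=\pi(u)\pi(v)$.

Since $a$ permutes $C$ cyclically and $Qa^{\ell}=C$, we have
\begin{equation}\label{basic}
[C]\pi(a)=[C],\qquad \pi(a^{\ell+m})=\pi(a^{\ell}),\qquad \det(xI-\pi(a))=x^n-x^{n-m}.
\end{equation}
To see the last equality, note that $\pi(a)$ has characteristic polynomial $x^m-1$ on the span of the $[q]$ with $q\in C$, and is nilpotent on the quotient by this span.

We begin with the usual ascending chain argument.

\begin{Lemma}\label{chain}
Let $L\subseteq\mathbb Q^n$ be a subspace of dimension $d\geq 1$ containing none of the vectors $[q]$ with $q\in Q$. Then $[C]\pi(w)\notin L$ for some word $w$ with $|w|\leq d$.
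\end{Lemma}
\begin{proof}
Let $V_k$ be the span of the vectors $[C]\pi(w)$ with $|w|\leq k$, and suppose that $V_d\subseteq L$. As $\dim V_0=1$ and $\dim V_d\leq d$, we have $V_k=V_{k+1}$ for some $k<d$. Then $V_k$ is invariant under every letter, so it contains $[C]\pi(w)$ for every word $w$. If $w$ is a reset word, this vector has the form $m[q]$. Hence $[q]\in L$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma}\label{extend}
If $\emptyset\neq S\subsetneq C$, then $|C\cap S(wa^{\ell})\inv|>|S|$ for some word $w$ of length $n$.
\end{Lemma}
\begin{proof}
Let $\gamma$ be the column vector whose $q$-entry is $1-|S|/m$ if $qa^{\ell}\in S$, and $-|S|/m$ otherwise. Put
\[g(w)=[C]\pi(w)\gamma=|C\cap S(wa^{\ell})\inv|-|S|.\]
Then $g$ vanishes on the powers of $a$, including the empty word, and \eqref{basic} gives
\begin{equation}\label{pad}
g(aw)=g(w)=g(wa^m).
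\end{equation}
No entry of $\gamma$ is zero, so Lemma~\ref{chain} applies to the hyperplane $\{v\mid v\gamma=0\}$. Thus there is a word $u$ with $|u|\leq n$ and $g(u)\neq 0$. Define the \emph{weight} $\wt(w)$ of a word to be its number of occurrences of letters other than $a$. Among all such $u$, choose one of least weight $r$, and set
\[X=\{w\in\Sigma^n\mid \wt(w)=r \text{ and } w \text{ does not begin with } a^m\}.\]

The function $g$ is not identically zero on $X$. Indeed, $u$ is not a power of $a$, and by \eqref{pad} we may delete its initial $a$'s and assume that it begins with another letter. Write $n-|u|=i+jm$ with $0\leq i<m$ and $j\geq 0$. Then $a^iua^{jm}\in X$ and $g(a^iua^{jm})=g(u)\neq 0$. To find $w\in X$ with $g(w)>0$, it therefore suffices to show that
\begin{equation}\label{zerosum}
\sum_{w\in X}g(w)=0.
\end{equation}

Consider the matrix $M=\pi(a)+t\sum_{b\in\Sigma\setminus\{a\}}\pi(b)$ over $\mathbb Q[t]$ and the polynomials
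\[G_k=[C]M^k\gamma=\sum_{|w|=k}g(w)\,t^{\wt(w)}.\]
By the choice of $r$, each of $G_0,\ldots,G_n$ is divisible by $t^r$. By \eqref{basic}, the characteristic polynomial of $M$ is congruent to $x^n-x^{n-m}$ modulo $t$. The Cayley--Hamilton theorem thus gives $c_0,\ldots,c_{n-1}\in\mathbb Q[t]$ with
\[M^n-M^{n-m}=t\sum_{k=0}^{n-1}c_kM^k,\qquad\text{whence}\qquad G_n-G_{n-m}=t\sum_{k=0}^{n-1}c_kG_k.\]
So the coefficient of $t^r$ in $G_n-G_{n-m}$ is zero. By \eqref{pad}, the words beginning with $a^m$ contribute exactly $G_{n-m}$ to $G_n$. This coefficient is therefore the sum in \eqref{zerosum}.
\end{proof}

It remains to assemble a reset word. The case of prime $m$ in the following statement is the main theorem of~\cite{steinberg}.

\begin{Thm}\label{main}
A synchronizing one-cluster automaton with $n$ states, level $\ell$ and cycle of length $m$ has a reset word of length at most
\[n-m+1+2\ell+(m-2)(n+\ell)=(m-1)(n-1)+m\ell,\]
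and this number does not exceed $(n-1)^2$.
\end{Thm}
\begin{proof}
If $m=1$, then $a^{\ell}$ is a reset word of the required length. Suppose that $m\geq 2$, and let $L$ be the space of those $v$ for which $v\pi(a^{\ell})$ is a multiple of $[C]$. Since $\pi(a^{\ell})$ has rank $m$ and fixes $[C]$, we have $\dim L=n-m+1$. Since $m\geq 2$, no $[q]$ lies in $L$. Lemma~\ref{chain} gives a word $w_1$ with $|w_1|\leq n-m+1$ and $[C]\pi(w_1a^{\ell})\neq [C]$. Thus $w_1a^{\ell}$ maps $C$ into itself without permuting it. So there is $q\in C$ for which $S_1=C\cap q(w_1a^{\ell})\inv$ has at least two elements.

As long as $S_i\neq C$, Lemma~\ref{extend} gives a word $w_{i+1}$ of length $n$ such that $S_{i+1}=C\cap S_i(w_{i+1}a^{\ell})\inv$ has more elements than $S_i$. Hence $S_k=C$ for some $k\leq m-1$. The word
\[a^{\ell}\,(w_ka^{\ell})\cdots(w_1a^{\ell})\]
sends every state to $q$, and its length is at most
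\[m\ell+(m-2)n+(n-m+1)=(m-1)(n-1)+m\ell.\]

Finally, for every $m\geq 1$, the inequality $\ell\leq n-m$ yields
\[(m-1)(n-1)+m\ell\leq (n-1)^2-(n-m)(n-m-1)\leq (n-1)^2,\]
because a product of two consecutive integers is non-negative.
\end{proof}

\begin{Rmk}
Steinberg averages $g$ over the words $u,ua,\ldots,ua^{m-1}$. To keep their lengths at most $n$ he needs $|u|\leq n-m+1$, and this is where primality enters. All words of $X$ have length $n$, so the easy bound $|u|\leq n$ is enough for us. After their initial $a$'s are deleted, the words of $X$ have lengths between $n-m+1$ and $n$. A window of $m$ consecutive lengths also underlies the annular descent of~\cite{zhu}.
\end{Rmk}

\end{document}
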